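\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\sO}{\mathscr O}\newcommand{\sE}{\mathscr E}\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}\newcommand{\sM}{\mathscr M}
\newcommand{\bC}{\mathbb C}\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}\newcommand{\frm}{\mathfrak m}
\newcommand{\SP}{\mathcal{SP}}\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Nm}{Nm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}\newtheorem{lem}[thm]{Lemma}\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}\newtheorem{nota}[thm]{Definitions and Notation}
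\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\title{Fibered stable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A fibration of a stable pair, with stable base and stable fibers, deforms uniquely with every stable deformation of its total space. If distinct marked divisors share no components, then the deformed base and fibers again form stable families, and this proviso cannot be omitted. This is the logarithmic case of a theorem of Patakfalvi. Under the same proviso, taking products is \'etale on moduli stacks of stable pairs. We further show that stable pairs factor uniquely into indecomposable ones. This determines the moduli stack of an arbitrary product of stable varieties and answers a question of Bhatt, Ho, Patakfalvi and Schnell.
\end{abstract}
\maketitle

\section{Introduction}

Stable pairs have proper moduli stacks in every dimension \cite{Kol23}, but few components of these stacks can be described. One way to describe a component is to show that some structure carried by one of its members, such as a fibration or a product decomposition, survives every deformation. This article does so for fibrations and products of pairs.

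Much is known when there is no boundary. Extending work of van Opstall on curves \cite{vO05}, Bhatt, Ho, Patakfalvi and Schnell proved that taking products is finite \'etale on the moduli stacks of stable varieties \cite{BHPS13}. Patakfalvi proved that a fibration with stable base and fibers deforms with its total space \cite{Pat16}. For milder singularities there are related theorems of Horikawa \cite{Hor76} and Koll\'ar \cite[Thm.~33]{Kol15}. Products of Fano varieties and log Fano pairs are treated in \cite{Pap24}.

Two problems were left open. The introduction of \cite{Pat16} predicts that its results extend to stable pairs. In \cite{BHPS13} unique factorization is proved, and the degree of the product map is computed, only for smooth varieties; the authors expect that smoothness is unnecessary. We settle both.

For pairs the statement needs some care. The boundary of a stable pair comes with a marking $\Delta=\sum a_iD_i$, and each $D_i$ is deformed separately. Call the pair \emph{collision-free} if no prime divisor is contained in two different $D_i$. This is automatic if all $a_i>\frac12$. It is also automatic if there is only one marked divisor, and every $\bQ$-divisor can be marked that way. The remaining terms are defined in \S\ref{sec:families}.

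\begin{thm}[= Theorem~\ref{thm:main}]\label{i:main}
Let $(Y,\Gamma)$ be a stable pair and $f\colon(X,\Delta)\to Y$ a stable family such that $(X,\Delta+f^*\Gamma)$ is a stable pair. Let $(X_A,\Delta_A+\Phi_A)$ be a stable deformation of the latter over an Artin ring $A$. Then $f$ has a unique deformation $f_A\colon X_A\to Y_A$. If $(Y,\Gamma)$ and the fibers of $f$ are collision-free, then $\Phi_A=f_A^*\Gamma_A$ for a stable deformation $(Y_A,\Gamma_A)$ of $(Y,\Gamma)$, and $f_A\colon (X_A,\Delta_A)\to Y_A$ is a stable family.
\end{thm}

Neither of the two collision hypotheses can be dropped (Example~\ref{ex:collision}). Corollary~\ref{cor:etale-local} is the corresponding statement over a base of finite type. For products we obtain the following.

\begin{thm}[= Theorem~\ref{thm:product}]
Taking products defines a morphism
$\SP(\mathbf a,n,v)\times\SP(\mathbf b,n',v')\to\SP(\mathbf a,\mathbf b)$
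of moduli stacks of stable pairs. It is \'etale wherever both factors are collision-free. If $a_i+a_{i'}>1$ for $i\ne i'$ and $b_j+b_{j'}>1$ for $j\neq j'$, then it is finite \'etale.
\end{thm}

\begin{thm}[= Theorem~\ref{thm:ufd}]\label{i:ufd}
Every stable pair is a product of indecomposable stable pairs. The projections onto the factors are unique up to order and isomorphisms of their targets.
\end{thm}

For a stable variety $X$, let $\cM(X)$ be the connected component of the moduli stack that contains it.

\begin{thm}[= Corollary~\ref{cor:torsor}]
Let $X_1,\dots,X_k$ be indecomposable stable varieties. Then $\prod\cM(X_i)\to\cM(\prod X_i)$ is a torsor under the group of permutations $\sigma$ with $\cM(X_{\sigma(i)})=\cM(X_i)$ for all $i$.
\end{thm}

As in \cite{Hor76,BHPS13,Pat16}, the obstruction to deforming $f$ is a derivation $\sO_Y\to R^1f_*\sO_X$. As in \cite{Pat16}, it is killed by the seminegativity of $R^1f_*\sO_X$ together with Bogomolov--Sommese vanishing. A boundary creates two new difficulties. First, $K_Y$ need not be positive, so one has to show that the obstruction is logarithmic along $\Gamma$. Second, the marked divisors are not flat but only K-flat, and this condition has to be moved between $X_A/A$, $Y_A/A$ and $X_A/Y_A$. Depth estimates reduce both difficulties to points of codimension two. There we test K-flatness by traces of differential forms, an idea that goes back to the work of Barlet \cite{Bar75} and Ang\'eniol \cite{Ang81} on families of cycles.

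Cancellation and product decompositions of compact complex spaces were studied by Fujita \cite{Fuj81} and Horst \cite{Hor85}. For $\Delta=0$, the uniqueness of the factors as abstract varieties may also follow from that work. For moduli we need the uniqueness of the projections, and we prove it directly. The way of encoding a decomposition by a binary operation is taken from \cite{CJT64}.

\begin{nota}
We work over $\bC$. Points of schemes need not be closed. The terms \emph{demi-normal}, \emph{lc} and \emph{slc} are used as in \cite{Kol13}, and demi-normal schemes are of pure dimension. An open set is \emph{big} if it contains all points of codimension $\le1$. The support of $D$ is $|D|$.

The letter $A$ denotes a local Artin $\bC$-algebra with maximal ideal $\frm_A$ and residue field $\bC$. A \emph{deformation} $X_A$ of $X$ is a flat $A$-scheme with closed fiber $X$. We identify their topological spaces, and write $U_A$ for the open subscheme of $X_A$ supported on $U\subseteq X$. A deformation of a morphism $X\to Y$ is an extension to deformations $X_A\to Y_A$.
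\end{nota}

\section{Stable families}\label{sec:families}

\subsection{Basic definitions}

We follow \cite{Kol19} and \cite[Chs.~7--8]{Kol23}. Let $X\to S$ be flat with demi-normal fibers of dimension $n$. A \emph{relative Mumford divisor} $D$ is the closure of an effective relative Cartier divisor on an open set that is big in every fiber, such that $X_s$ is smooth at the generic points of $D_s$ for all $s$. Sums and pull-backs are formed on such open sets and then closed up. Over $\Spec A$, a relative Mumford divisor $D_A$ with closed fiber $D$ amounts to the choice, at every generic point $\eta$ of $D$, of a principal ideal $(g_\eta)\subset\sO_{X_A,\eta}$ lifting the ideal of $D$.

Let $\pi\colon X\to P$ be a finite morphism to a smooth $S$-scheme of relative dimension $n$. Above the points of codimension $\le1$ in the fibers of $P$, the morphism $\pi$ is flat and $D$ is Cartier. The norms of local equations of $D$ therefore define a relative Mumford divisor $\pi_*D$.

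If $X\to S$ is projective, then $D$ is \emph{K-flat} if, after any localization of $S$, the divisor $\pi_*D$ is a relative Cartier divisor for every finite morphism $\pi\colon X\to\bP^n_S$. We use three facts from \cite{Kol19,Kol23}. K-flatness is preserved by base change and descends under faithfully flat base change. It can be checked over Artin subschemes. It is automatic if $S$ is reduced.

\begin{defn}
Let $\mathbf a=(a_1,\dots,a_r)$ with $a_i\in\bQ\cap(0,1]$. A \emph{stable pair} marked by $\mathbf a$ is a connected projective slc pair $(X,\Delta)$ with $K_X+\Delta$ ample, together with an expression $\Delta=\sum a_iD_i$ in which the $D_i$ are effective $\bZ$-divisors. The $D_i$ may be reducible or non-reduced.

Fix, once and for all, a positive integer $N$ that clears the denominators of all coefficients in use. A \emph{stable family} $(X,\Delta=\sum a_iD_i)\to S$ is a flat projective morphism with K-flat relative Mumford divisors $D_i$, such that the geometric fibers are stable pairs and
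\[
\omega^{[m]}_{X/S}(m\Delta)\ \text{ is flat over $S$ with $S_2$ fibers, for all $m\in N\bZ$.}
\]
This sheaf is defined by pushing forward from a fiberwise big open set on which $X\to S$ is Gorenstein and the $D_i$ are Cartier. It is then invertible for sufficiently divisible $m$. A \emph{stable deformation} is a stable family over $\Spec A$ with given closed fiber.
\end{defn}

Stable families with fibers of dimension $n$ and volume $v$ form a proper Deligne--Mumford stack $\SP(\mathbf a,n,v)$ \cite[Ch.~8]{Kol23}. We write $\SP(\mathbf a)$ for the union over all $n$ and $v$, and $\SP(\mathbf a,\mathbf b)$ for this union when the coefficient vector is the concatenation of $\mathbf a$ and $\mathbf b$.

\begin{rem}
In \cite{Kol23}, $N$ is the least common denominator of $\mathbf a$. Using a multiple of it amounts to adding the zero divisor, with coefficient $1/N$, to the marking. For $\Delta=0$ and $N=1$ we recover the families of \cite{BHPS13,Pat16}. In \cite{Kol19} one only asks that $K_{X/S}+\Delta$ be $\bQ$-Cartier. Theorem~\ref{thm:main} covers this convention too: take $N$ sufficiently divisible.
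\end{rem}

\subsection{Depth and Cartier divisors}

In this subsection $X$ is demi-normal and $X_A$ is a deformation of $X$.

\begin{lem}\label{lem:depth}
Let $j\colon U\hookrightarrow X$ be open, and let $\sF$ be a coherent sheaf on $X$ with $\depth_x\sF\ge3$ for all $x\notin U$. If $\sF_A$ is an $A$-flat coherent sheaf on $U_A$ lifting $\sF|_U$, then $j_*\sF_A$ is an $A$-flat coherent sheaf lifting $\sF$.
\end{lem}

\begin{proof}
The depth assumption gives $j_*j^*\sF=\sF$ and $R^1j_*j^*\sF=0$. By induction on length, $j_*(\sF_A\otimes_AM)$ is coherent and $R^1j_*(\sF_A\otimes_AM)=0$ for every finite $A$-module $M$. So $M\mapsto j_*(\sF_A\otimes_AM)$ is exact. Hence it equals $j_*\sF_A\otimes_AM$, and $j_*\sF_A$ is flat.
\end{proof}

\begin{lem}\label{lem:cartier}
Let $D_A\subset X_A$ be a relative Mumford divisor whose closed fiber $D$ is Cartier. Then $D_A$ is Cartier in each of the following cases:
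\begin{enumerate}
\item $D_A$ is Cartier at every $x$ with $\depth\sO_{X,x}\le2$;
\item $kD_A$ is Cartier for some $k>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be the locus where $D_A$ is Cartier. It is big, and the ideal sheaf of $D_A$ is the push-forward of its restriction $\sL$ to $U_A$. So (1) follows from Lemma~\ref{lem:depth}.

For (2) we may assume that $X$ is affine and that $D$ and $kD_A$ are principal. Units on $U$ extend to $X$, hence lift to $U_A$. Therefore
\[
\ker(\Pic U_A\to\Pic U)=H^1(U,1+\frm_A\sO_{U_A})\simeq H^1(U,\frm_A\sO_{U_A}),
\]
by the logarithm. This group is torsion-free and $\sL$ is a torsion element of it. So $\sL$ is trivial.
\end{proof}

\section{K-flatness and duality}\label{sec:traces}

Koll\'ar proves locality and Bertini theorems for K-flatness in \cite{Kol19,Kol23}. We need to pull K-flat divisors back along fibrations and to push them forward over open sets, and we derive both from a local test. The arguments of this section work over any algebraically closed field of characteristic $0$.

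Let $X_A$ be a deformation of a demi-normal scheme $X$ of dimension $n$. Put $\omega=\omega_{X_A/A}$ and $\Omega^k=\Omega^k_{X_A/A}$. We regard sections of $\omega$ as rational $n$-forms. Membership in $\omega$ is tested in codimension one. Since $X$ is a local complete intersection in codimension one, the image of $\Omega^n$ lies in $\omega$. If $\pi\colon X_A\to P$ is finite and $P$ is smooth of relative dimension $n$ over $A$, then duality gives an isomorphism
\begin{equation}\label{eq:duality}
\pi_*\omega\xrightarrow{\ \sim\ }\mathscr Hom_P(\pi_*\sO_{X_A},\omega_{P/A}),\qquad
\phi\mapsto\big(h\mapsto\Tr_\pi(h\phi)\big).
\end{equation}
Over the dense open set where $\pi$ is \'etale, $\Tr_\pi$ is the ordinary trace of forms.

\begin{defn}
Let $D_A$ be a relative Mumford divisor and $w\in X$ a point of codimension two. The module of polar parts along $D_A$ at $w$ is
\[
K_w=\bigoplus_\eta\omega_\eta[g_\eta^{-1}]/\omega_\eta,
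\]
where $\eta$ runs over the generic points of $D$ that specialize to $w$. Let $R_w\subseteq K_w$ consist of the polar parts of sections of $\omega$ over $\Spec\sO_{X_A,w}\setminus|D|$. The $\sO_{X_A,w}$-linear map
\[
c\colon\Omega^{n-1}_w\to K_w,\qquad \alpha\mapsto(d\log g_\eta\wedge\alpha)_\eta,
\]
does not depend on the choice of the equations $g_\eta$. We say that $D_A$ has a \emph{regular class} if $c(\Omega_w^{n-1})\subseteq R_w$ for every such $w$.
\end{defn}

The condition clearly holds at $w$ if $D_A$ is Cartier at $w$.

\begin{lem}\label{lem:push}
Suppose that $D_A$ has a regular class. Let $\pi\colon X_A\to P$ be finite, with $P$ smooth of relative dimension $n$ over $A$ and not necessarily projective. Then $E=\pi_*D_A$ is Cartier.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cartier}(1) we may localize at a point $p\in P$ of codimension two. We first show that $E$ has a regular class. Let $\beta$ be an $(n-1)$-form at $p$. Since membership in a submodule is a local condition, there is a section $\phi$ of $\omega$ off $|D|$ whose polar part is $c(\pi^*\beta)$ at all points above $p$. Let $\xi$ be a generic point of $E$, and let $g$ be an equation of $D_A$ in the semilocal ring above $\xi$. Then $\phi-d\log g\wedge\pi^*\beta$ lies in $\omega$ above $\xi$. So its trace
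\[
\Tr_\pi\phi-d\log\Nm(g)\wedge\beta
\]
is regular at $\xi$. As $\Tr_\pi\phi$ is regular off $|E|$, the class of $E$ is regular.

Write $\sO_{P,p}=A\otimes O$, where $O$ is the local ring of the closed fiber, and let $L$ be the fraction field of $O$. Let $g_0\in O$ define the closed fiber of $E$. At each $\xi$, the divisor $E$ has an equation $g_0\exp(u_\xi)$ with $u_\xi\in\frm_A\otimes L$. The $u_\xi$ define an element
\[
u\in\frm_A\otimes Q,\qquad Q=\operatorname{coker}\Big(O[g_0^{-1}]\to\bigoplus_\xi L/O_\xi\Big).
\]
Derivations of $O$ act on $Q$. Regularity of the class of $E$ says that $\partial u=0$ for every derivation $\partial$. Hence the annihilator of $u$ in $O$ is stable under all derivations. It contains a power of $g_0$, so it is the unit ideal, and $u=0$.

Thus there is a $\tilde u\in\frm_A\otimes O[g_0^{-1}]$ such that $\tilde u-u_\xi$ is regular at each $\xi$. The function $g_0\exp(\tilde u)$ is regular and defines $E$ in codimension one, hence everywhere.
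\end{proof}

\begin{prop}\label{prop:test}
If $X_A$ is projective, then $D_A$ is K-flat if and only if it has a regular class. In that case $D_A$ is Cartier on the smooth locus of $X$.
\end{prop}

\begin{proof}
The ``if'' part is Lemma~\ref{lem:push}. The last assertion is the same lemma, applied to the identity of the smooth locus.

Suppose that $D_A$ is K-flat. Embed $X_A$ in a projective space over $A$, and choose general linear forms $s_0,\dots,s_n$ with coefficients in $\bC$. Then $\pi=(s_0:\dots:s_n)$ is finite, is \'etale at the generic points of $D$, and maps $|D|$ birationally onto its image. Moreover $s_0,\dots,s_{n-1}$ have no common zero on $|D|$. Put
\[
V=\{s_0\ne0\},\qquad t_i=s_i/s_0\ \ (0<i<n),\qquad z=s_n/s_0,\qquad dt=dt_1\wedge\dots\wedge dt_{n-1}.
\]
Let $P=\Spec A[t,Z]$ be the corresponding chart of $\bP^n_A$, and let $A(t)=A\otimes\bC(t)$.

The Cartier divisor $E=\pi_*D_A$ misses $(0:\dots:0:1)$. So on $P$ it is defined by a polynomial $F\in A[t][Z]$ that is monic in $Z$. The map $\pi$ identifies the completed local rings at the generic points of $D$ and of $E$. Therefore
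\[
B:=\prod_\eta\sO_{X_A,\eta}/(g_\eta)=A(t)[Z]/(F),
\]
and the trace $\tr\colon B\to A(t)$ satisfies $\tr(z^k)\in A[t]$ for all $k$. Now $B$ and $\tr$ do not depend on $s_n$, and the $k$-th powers of general linear forms span all forms of degree $k$. Varying $s_n$, we find that
\[
\tr(h)\in A[t]\quad\text{for every }h\in\sO(V_A).
\]

Fix $s_n$ again, and write $F(Z)=(Z-z)\sum e_kZ^k$ with $e_k\in A[t][z]\subset B$. Euler's formula $hF'(z)=\sum\tr(he_k)z^k$ shows that $h\mapsto hF'(z)$ is an $A[t,Z]$-linear map
\[
\lambda\colon\sO(V_A)\to A[t,Z]/(F)\subset B.
\]
Localize at a point $p\in P$ of codimension two. Since $X$ is $S_2$, the module $\sO(V_A)_p$ is free over $\sO_{P,p}$. So $\lambda$ lifts to a linear map $\tilde\lambda$ with values in $\sO_{P,p}$. By \eqref{eq:duality} there is a $\phi\in F^{-1}(\pi_*\omega)_p$ such that
\[
\Tr_\pi(h\phi)=\tilde\lambda(h)F^{-1}\,dZ\wedge dt\quad\text{for all }h.
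\]

Let $\xi$ be a generic point of $E$ specializing to $p$, and let $g$ be an equation of $D_A$ above $\xi$. Exactly one point above $\xi$ lies on $D$, and it has the same completed local ring as $\xi$. So the polar part of $\Tr_\pi(h\,d\log g\wedge dt)$ at $\xi$ is that of $hF'F^{-1}dZ\wedge dt$. This is also the polar part of $\Tr_\pi(h\phi)$. By \eqref{eq:duality}, $\phi-d\log g\wedge dt$ lies in $\omega$ at every point above $\xi$. Hence $\phi$ is a section of $\omega$ off $|D|$, with polar part $c(dt)$.

We have shown that $c(dt)\in R_w$ for all $w\in V$ of codimension two. A given $w$ lies in $V$ for general $s_0$, and the forms $dt$ generate $\Omega^{n-1}_w$ as $s_1,\dots,s_{n-1}$ vary. So the class is regular.
\end{proof}

\begin{cor}\label{cor:pull}
Let $f\colon X_A\to Y_A$ be a flat surjective morphism with reduced fibers between projective deformations of demi-normal schemes. A relative Mumford divisor $G_A\subset Y_A$ is K-flat if and only if $f^*G_A$ is.
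\end{cor}

\begin{proof}
We compare the regularity of the two classes. Let $w\in f^{-1}|G|$ have codimension two in $X$. If $v=f(w)$ has codimension one, then $f^*G_A$ is Cartier at $w$. Otherwise $v$ has codimension two, $w$ is a generic point of its fiber, and $f$ is smooth at $w$. Every $v\in|G|$ of codimension two occurs in this way.

In the second case choose relative \'etale coordinates $x_1,\dots,x_d$ at $w$, and put $dx=dx_1\wedge\dots\wedge dx_d$. By flat base change, wedging with $dx$ gives
\[
(K_v/R_v)\otimes_{\sO_{Y_A,v}}\sO_{X_A,w}\simeq K_w/R_w.
\]
Let $n=\dim Y$. The $(n+d-1)$-forms at $w$ are generated by the forms $f^*\beta\wedge dx_I$ with $\deg\beta\ge n-1$. Those with $\deg\beta\ge n$ are killed by $c$, and for the others $c(f^*\beta\wedge dx)=c(\beta)\wedge dx$. Since $\sO_{X_A,w}$ is faithfully flat over $\sO_{Y_A,v}$, the conditions at $v$ and at $w$ are equivalent.
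\end{proof}

\section{Deformations of morphisms}

\subsection{A vanishing theorem}

For $\Gamma=0$ the next statement is \cite[Thm.~1.4]{Pat16}.

\begin{prop}\label{prop:vanishing}
Let $(Y,\Gamma)$ be a stable pair, $\sE$ a vector bundle on $Y$ with nef dual, and $\theta\colon\sO_Y\to\sE$ a derivation. Suppose that for every generic point $y$ of $\Gamma$ there is a nonzero $g\in\frm_y$ with $\theta(g)\in g\sE_y$. Then $\theta=0$.
\end{prop}

\begin{proof}
Write $g=ut^k$, with $u$ a unit and $t$ a uniformizer at $y$. From $\theta(g)/g=\theta(u)/u+k\theta(t)/t$ we get $\theta(t)\in t\sE_y$. So $\theta$ is locally a tuple of vector fields tangent to $|\Gamma|$. These extend to the normalization $\bar Y$ by \cite{Sei66}, and they preserve the conductor $\bar C$ by the Leibniz rule.

Let $W$ be the functorial log resolution of a component of $(\bar Y,\bar C\cup|\bar\Gamma|)$, and let $\mu\colon W\to Y$ be the induced map. Let $B$ be the reduced divisor consisting of the strict transform of $\bar C\cup|\bar\Gamma|$ and the exceptional divisors. Logarithmic vector fields lift to sections of $T_W(-\log B)$ \cite[Cor.~4.7]{GKK10}. So $\theta$ induces a map
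\[
\mu^*\sE^\vee\to T_W(-\log B).
\]
Since $(Y,\Gamma)$ is slc, $K_W+B\ge\mu^*(K_Y+\Gamma)$, and so $K_W+B$ is big.

Suppose that the image of this map has rank $r>0$, and let $\sL$ be its determinant. There is a nonzero map from the nef bundle $\bigwedge^r\mu^*\sE^\vee$ to $\sL$, so $\sL$ is pseudo-effective. With $n=\dim W$ we obtain an inclusion
\[
\sL(K_W+B)\hookrightarrow\Omega_W^{n-r}(\log B)
\]
of a big line bundle. But by the Bogomolov--Sommese theorem \cite[6.9]{EV92}, an invertible subsheaf of $\Omega_W^p(\log B)$ has Iitaka dimension at most $p$. This contradiction shows that $\theta$ vanishes on every component of $Y$.
\end{proof}

\subsection{The obstruction}

The fibers need not be stable in the following theorem.

\begin{thm}\label{thm:descend}
Let $(Y,\Gamma)$ be a stable pair. Let $f\colon X\to Y$ be flat and projective, with connected, $S_2$, Du~Bois fibers of pure dimension. Let $X_A$ be a deformation of $X$. Suppose that for every generic point $y$ of $\Gamma$ we are given
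\begin{itemize}
\item an open set $U\subseteq X$ such that $U\cap X_y$ is big in $X_y$, and
\item an effective Cartier divisor $F_A\subset U_A$ whose closed fiber is defined by $f^*g$, for some nonzero $g\in\frm_y$.
\end{itemize}
Then $f$ has a unique deformation $f_A\colon X_A\to Y_A$ with source $X_A$. It is flat, and $\sO_{Y_A}=f_*\sO_{X_A}$. Moreover, after localizing at $y$, the divisor $F_A$ is defined by an element of $\sO_{Y_A,y}$ lifting $g$.
\end{thm}

\begin{proof}
The fibers are connected and reduced, so $f_*\sO_X=\sO_Y$. For a flat projective family of connected Du~Bois schemes of pure dimension, $\sE=R^1f_*\sO_X$ is a vector bundle with nef dual \cite[Thm.~1.1]{Pat15}.

We argue by induction on the length of $A$. Choose $0\ne\epsilon\in\frm_A$ with $\epsilon\frm_A=0$, and let $A'=A/(\epsilon)$. The sequence $0\to\sO_X\xrightarrow{\epsilon}\sO_{X_A}\to\sO_{X_{A'}}\to0$ gives
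\begin{equation}\label{eq:les}
0\to\sO_Y\xrightarrow{\ \epsilon\ }f_*\sO_{X_A}\to\sO_{Y_{A'}}\xrightarrow{\ \delta\ }\sE.
\end{equation}
If $h_\alpha$ are local lifts of $f^*h$ to $X_A$, then $\delta(h)$ is the class of the cocycle $(h_\alpha-h_\beta)/\epsilon$. So $\delta$ is an $A$-linear derivation. As $\frm_A\sE=0$, it factors through a derivation $\theta\colon\sO_Y\to\sE$.

We claim that $\theta(g)\in g\sE_y$ for each $y$. Replace $Y$ by the spectrum of the discrete valuation ring $\sO_{Y,y}$, and let $F\subset X$ be defined by $g$. The sheaf $\sO_F$ is an iterated extension of copies of $\sO_{X_y}$, so it has depth $\ge2$ outside $U$. Consequently
\begin{equation}\label{eq:restrict}
\sO_{Y,y}/(g)=H^0(F,\sO_F)=H^0(F\cap U,\sO_F),\qquad
\sE_y/g\sE_y\subseteq H^1(F,\sO_F)\subseteq H^1(F\cap U,\sO_F).
\end{equation}
The first equality uses that $\sE_y$ is torsion-free.

By induction, $F_{A'}$ is defined by a lift $g'\in\sO_{Y_{A'},y}$ of $g$. Choose local equations $g_\alpha$ of $F_A$ that lift $g'$. Then $g_\alpha=(1+\epsilon\ell_{\alpha\beta})g_\beta$ for a cocycle $\ell$ on $U$. So the image of $\theta(g)$ in $H^1(U,\sO_U)$ is $g[\ell]$, which restricts to zero on $F\cap U$. The claim now follows from \eqref{eq:restrict}.

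By Proposition~\ref{prop:vanishing}, $\theta=0$. Then \eqref{eq:les} and the local flatness criterion show that $Y_A=(Y,f_*\sO_{X_A})$ is a deformation of $Y$. The induced morphism $f_A$ is flat by the fiberwise criterion. If $X_A\to Y'_A$ is another deformation of $f$, then $\sO_{Y'_A}\to f_*\sO_{X_A}$ is a map of flat $A$-algebras and an isomorphism modulo $\frm_A$. So it is an isomorphism.

Finally, lift $g'$ to $g''\in\sO_{Y_A,y}$ and write $g_\alpha=g''+\epsilon h_\alpha$. The $h_\alpha$ glue to a section of $\sO_F$ over $F\cap U$. By \eqref{eq:restrict} this section comes from some $h\in\sO_{Y,y}$. Then each $g_\alpha$ is a unit multiple of $g''+\epsilon h$.
\end{proof}

\section{Fibrations}

\subsection{Main theorem}

Let $(Y,\Gamma=\sum b_jG_j)$ be a stable pair and $f\colon(X,\Delta=\sum a_iD_i)\to Y$ a stable family. Assume that $(X,\Delta+f^*\Gamma)$ is a stable pair, and mark it by the divisors $D_i$ and $F_j=f^*G_j$.

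\begin{thm}\label{thm:main}
Let $(X_A,\Delta_A+\Phi_A)$ be a stable deformation of $(X,\Delta+f^*\Gamma)$, where $\Delta_A=\sum a_iD_{i,A}$ and $\Phi_A=\sum b_jF_{j,A}$.
\begin{enumerate}
\item There is a unique deformation $f_A\colon X_A\to Y_A$ of $f$, and it is flat.
\item If $(Y,\Gamma)$ is collision-free, then $F_{j,A}=f_A^*G_{j,A}$ for unique relative Mumford divisors $G_{j,A}$. The pair $(Y_A,\Gamma_A=\sum b_jG_{j,A})$ is a stable deformation of $(Y,\Gamma)$.
\item If in addition every fiber of $f$ is collision-free, then $f_A\colon(X_A,\Delta_A)\to Y_A$ is a stable family.
\end{enumerate}
\end{thm}

\begin{proof}
For $m\in N\bZ$ put $\sL_{X,m}=\omega^{[m]}_{X_A/A}(m\Delta_A+m\Phi_A)$.

(1) The fibers of $f$ are Du~Bois, because they underlie slc pairs (\cite{KK10}, \cite[6.32]{Kol13}). Choose $m>0$ such that $\sL_{X,m}$ is invertible. Let $y$ be a generic point of $\Gamma$, and let $x$ be a point of codimension $\le1$ in $X_y$. Recall that $Y$ is smooth at $y$.

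If $X_y$ is smooth at $x$, then so is $X$, and every $F_{j,A}$ is Cartier at $x$ by Proposition~\ref{prop:test}. Otherwise $x$ is a node of $X_y$. Then $x\notin|\Delta|$ and $\omega_{X_A/A}$ is invertible at $x$, so the invertibility of $\sL_{X,m}$ shows that $m\Phi_A$ is Cartier at $x$. Thus Theorem~\ref{thm:descend} applies with $F_A=m\Phi_A$.

(2) A generic point $y$ of $G_j$ lies on no other marked divisor. So $m\Phi_A=mb_jF_{j,A}$ near $X_y$. By the above and Lemma~\ref{lem:cartier}(2), $F_{j,A}$ is itself Cartier at the points of codimension $\le1$ in $X_y$. By the last assertion of Theorem~\ref{thm:descend}, it is defined there by an element of $\sO_{Y_A,y}$. These elements define $G_{j,A}$. The divisors $F_{j,A}$ and $f_A^*G_{j,A}$ agree at their generic points, so they are equal. Uniqueness follows from faithful flatness.

Put $\sL_{Y,m}=\omega^{[m]}_{Y_A/A}(m\Gamma_A)$. Let $X^\circ$ be the locus where $f$ is smooth, minus $|\Delta|$. It surjects onto $Y$. By flat base change,
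\[
\sL_{X,m}\simeq\omega_{X_A/Y_A}^{\otimes m}\otimes f_A^*\sL_{Y,m}\quad\text{on }X_A^\circ .
\]
By faithful flatness, $\sL_{Y,m}$ is $A$-flat with $S_2$ closed fiber for all $m\in N\bZ$. In particular it is an ample line bundle for sufficiently divisible $m>0$, so $Y_A$ is projective. The $G_{j,A}$ are K-flat by Corollary~\ref{cor:pull}.

(3) We check three conditions.

\emph{The $D_{i,A}$ are relative Mumford divisors over $Y_A$.} By hypothesis there is an open set $U\subseteq X$, big in every fiber of $f$, on which $f$ is Gorenstein and the $D_i$ are pairwise disjoint relative Cartier divisors. For sufficiently divisible $m$ we have
\[
\sO(m\Delta_A)\simeq\sL_{X,m}\otimes\omega_{X_A/Y_A}^{\otimes-m}\otimes f_A^*\sL_{Y,m}^{-1}\quad\text{on }U_A,
\]
since this holds on a big open subset. So $m\Delta_A$ is Cartier on $U_A$, and by Lemma~\ref{lem:cartier}(2) so is each $D_{i,A}$. Its restrictions to the fibers of $U_A\to Y_A$ are those of $D_i$. This proves the first condition.

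\emph{The sheaves $\sM_A=\omega^{[m]}_{X_A/Y_A}(m\Delta_A)$, $m\in N\bZ$, are flat over $Y_A$ with $S_2$ fibers.} Put $\sM=\omega^{[m]}_{X/Y}(m\Delta)$. Let $Y^\circ\subseteq Y$ be a big open set on which $Y$ is Gorenstein and the $G_{j,A}$ are Cartier. Over $Y^\circ$ we have $\sM_A\simeq\sL_{X,m}\otimes f_A^*\sL_{Y,m}^{-1}$, and on $U_A$ the sheaf $\sM_A$ is invertible. So $\sM_A$ is an $A$-flat lift of $\sM$ on $U\cup f^{-1}(Y^\circ)$. Let $x$ be a point outside this set and $y=f(x)$. Since $\sM$ is flat over $Y$ with $S_2$ fibers,
\[
\depth_x\sM=\depth\sO_{Y,y}+\depth_x(\sM|_{X_y})\ge2+2.
\]
By Lemma~\ref{lem:depth}, $\sM_A$ is an $A$-flat lift of $\sM$ everywhere. Hence it is flat over $Y_A$, and it has the same fibers as $\sM$.

\emph{The $D_{i,A}$ are K-flat over $Y_A$.} Let $d$ be the relative dimension of $f$. A finite morphism to $\bP^d$ over a local ring of $Y_A$ spreads out to a finite morphism
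\[
\pi\colon f_A^{-1}(V_A)\to P_A=\bP^d\times V_A
\]
over an open neighborhood $V$. Put $E_A=\pi_*D_{i,A}$. Since $D_i$ is K-flat over $Y$, we may shrink $V$ so that $E=\pi_*D_i$ is a relative Cartier divisor on $P=\bP^d\times V$.

By construction, $E_A$ is Cartier at the points that have codimension $\le1$ in their fiber over $V$. Since $D_{i,A}$ is K-flat over $A$, it has a regular class. So $E_A$ is also Cartier over the smooth locus of $V$, by Lemma~\ref{lem:push}. Any remaining point $p$ has codimension $\ge2$ in its fiber and lies over a non-generic point of the reduced scheme $V$. Hence $\depth\sO_{P,p}\ge3$. By Lemma~\ref{lem:cartier}(1), $E_A$ is Cartier. It is a relative Cartier divisor over $V_A$ because $E$ is one over $V$.
\end{proof}

\begin{cor}\label{cor:etale-local}
Assume that $(Y,\Gamma)$ and the fibers of $f$ are collision-free. Let $(X_S,\Delta_S+\Phi_S)$ be a stable family over a scheme $S$ of finite type, whose fiber over a closed point $s$ is $(X,\Delta+f^*\Gamma)$. Then, after replacing $S$ by an \'etale neighborhood of $s$, the fibration extends to stable families $(Y_S,\Gamma_S)\to S$ and $f_S\colon(X_S,\Delta_S)\to Y_S$ with $F_{j,S}=f_S^*G_{j,S}$ for all $j$.
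\end{cor}

\begin{proof}
As in \cite[\S2]{Pat16}, the pairs consisting of a stable family $(Y_T,\Gamma_T)\to T$ and a morphism $Y_T\to\SP(\mathbf a)$ form a Hom-stack. It is algebraic and locally of finite type by \cite[Thm.~1.1]{Ols06}. Theorem~\ref{thm:main} gives compatible points of this stack over the rings $\sO_{S,s}/\frm_s^k$, hence a point over $\widehat\sO_{S,s}$. By Grothendieck's existence theorem, its total space is the base change of $X_S$.

The marked divisors agree to all orders, hence near the generic points of their closed fibers. By properness and semicontinuity of fiber dimension, every associated point of a relative Mumford divisor specializes to one of these generic points. So the marked divisors are equal. We have thus solved the problem over $\widehat\sO_{S,s}$. It is locally of finite presentation, so Artin approximation \cite{Art69} gives a solution over an \'etale neighborhood, with the same fiber over $s$.
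\end{proof}

\subsection{Examples}

\begin{example}\label{ex:collision}
Let $C=C_1\cup C_2$ be a stable curve with two smooth components meeting at one point $o$. Let $Y$ be a smooth curve of genus $2$, let $y\in Y$, and let $t$ be a local coordinate at $y$. Mark $Y$ by $\frac12G_1+\frac12G_2$, where $G_1=G_2=y$. For $s\in Y$ consider the divisors
\[
F_{1,s}=C_1\times y+C_2\times s,\qquad F_{2,s}=C_1\times s+C_2\times y
\]
on $C\times Y$. They form relative Mumford divisors over a reduced base, so they are K-flat. Their sum $C\times(y+s)$ is Cartier. Hence $(C\times Y,\frac12F_{1,s}+\frac12F_{2,s})$ is a stable family. Its fiber at $s=y$ is the product of $C$ and the marked curve $Y$.

Restrict to the first order neighborhood $\Spec\bC[\epsilon]$ of $s=y$. There $F_1$ is given by $t=0$ on $C_1\times Y$ and by $t=\epsilon$ on $C_2\times Y$. It is not pulled back from $Y$, so the conclusion of Theorem~\ref{thm:main}(2) fails for the projection to $Y$. It is not Cartier at $(o,y)$, since no regular function on $C$ near $o$ is $0$ on $C_1$ and $1$ on $C_2$. So the conclusion of Theorem~\ref{thm:main}(3) fails for the projection to $C$.
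\end{example}

\begin{example}
The horizontal and vertical parts of the boundary have to be marked separately. Take three fibers from each ruling of $\bP^1\times\bP^1$. If their sum is regarded as a single marked divisor, then it deforms to a smooth curve of bidegree $(3,3)$.
\end{example}

\section{Applications to products}

The product of $(X,\Delta)$ and $(Y,\Gamma)$ is $(X\times Y,p^*\Delta+q^*\Gamma)$, where $p$ and $q$ are the projections. It is marked by the divisors $p^*D_i$ and $q^*G_j$. A product of stable pairs is stable. Indeed, it is demi-normal, its log canonical divisor is ample, and a product of log resolutions of the normalizations shows that it is slc.

\subsection{The product map}

\begin{thm}\label{thm:product}
Taking products defines a morphism
\[
\SP(\mathbf a,n,v)\times\SP(\mathbf b,n',v')\to\SP(\mathbf a,\mathbf b).
\]
It is \'etale at every point where both pairs are collision-free. If $a_i+a_{i'}>1$ for $i\ne i'$ and $b_j+b_{j'}>1$ for $j\ne j'$, then it is finite \'etale. In that case its image is a union of connected components.
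\end{thm}

\begin{proof}
Let $(X,\Delta)$ and $(Y,\Gamma)$ be stable families over $S$. For $m\in N\bZ$, the exterior product of $\omega^{[m]}_{X/S}(m\Delta)$ and $\omega^{[m]}_{Y/S}(m\Gamma)$ is flat with $S_2$ fibers. So it is the push-forward of its restriction to any fiberwise big open set. It is therefore the corresponding sheaf of the product family. K-flatness of $p^*D_i$ and $q^*G_j$ may be checked over Artin rings with algebraically closed residue field, where it holds by Corollary~\ref{cor:pull}. Thus the morphism is defined.

Now let $(X,\Delta)$ and $(Y,\Gamma)$ be collision-free stable pairs, and let $Z_A$ be a stable deformation of their product. Apply Theorem~\ref{thm:main} to both projections. We obtain stable deformations $(X_A,\Delta_A)$ and $(Y_A,\Gamma_A)$, and a morphism $Z_A\to X_A\times_AY_A$ under which the marked divisors correspond. This morphism is an isomorphism, because both sides are flat over $A$ and it is the identity on closed fibers.

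The construction is functorial, since $\sO_{X_A}=p_*\sO_{Z_A}$ and $\sO_{Y_A}=q_*\sO_{Z_A}$. By uniqueness it is inverse to taking products. So the product map induces an equivalence of deformation groupoids over every $A$, and it is \'etale at this point.

The boundary of an slc pair has coefficients at most $1$. So under the numerical assumption every pair is collision-free, and the map is \'etale everywhere. It is representable, since it is injective on automorphism groups. It is proper, since its source is proper and its target is separated. Hence it is finite.
\end{proof}

\subsection{Unique factorization}

Markings play no role in this subsection. A stable pair of positive dimension is \emph{indecomposable} if it is not a product of two pairs of positive dimension. Factors of a stable pair are again stable, as one sees by restricting to a general slice.

For a stable pair $(X,\Delta)$, let $T_X$ be the sheaf of derivations of $\sO_X$ that preserve the ideal of $|\Delta|$. Let $X^\circ$ be the smooth locus minus $|\Delta|$. Proposition~\ref{prop:vanishing} with $\sE=\sO_X$ gives $H^0(X,T_X)=0$.

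\begin{lem}\label{lem:refine}
Let $P=X\times Y=Z\times W$ be two product decompositions of a stable pair. Then there are decompositions of pairs $X=X_1\times X_2$ and $Y=Y_1\times Y_2$ such that the projections $P\to Z$ and $P\to W$ are identified with $P\to X_1\times Y_1$ and $P\to X_2\times Y_2$.
\end{lem}

\begin{proof}
Let $p,q,r,s$ be the projections to $X,Y,Z,W$. Then
\[
T_P=p^*T_X\oplus q^*T_Y=r^*T_Z\oplus s^*T_W.
\]
By adjunction and flat base change,
\[
\Hom(r^*T_Z,s^*T_W)=\Hom\big(T_Z,\sO_Z\otimes H^0(W,T_W)\big)=0,\qquad
\Hom(r^*T_Z,r^*T_Z)=\Hom(T_Z,T_Z).
\]
The same holds with $Z$ and $W$ interchanged. So the projector $e$ of $T_P$ onto $p^*T_X$ has the form $r^*e_Z\oplus s^*e_W$, for endomorphisms $e_Z$ of $T_Z$ and $e_W$ of $T_W$.

Define $\mu\colon P\times P\to P$ by $\mu(u,u')=(r(u),s(u'))$. The form of $e$ shows that $d\mu\circ(e\oplus e)=e\circ d\mu$ on $P^\circ\times P^\circ$. Since $\ker e=\ker dp$ on $P^\circ$, the differential of $p\circ\mu$ vanishes along the fibers of $p\times p$ on this open set. These fibers are copies of the connected scheme $Y\times Y$. So $p\circ\mu$ is constant on those that lie over $X^\circ\times X^\circ$. As $P\times P$ is reduced, it follows that
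\[
p\circ\mu=\nu\circ(p\times p)\quad\text{for a morphism }\nu\colon X\times X\to X.
\]
The operation $\nu$ inherits from $\mu$ the identities
\[
\nu(x,x)=x,\qquad\nu(\nu(x,x'),x'')=\nu(x,x'')=\nu(x,\nu(x',x'')).
\]

Fix a closed point $x_0\in X$. Let $X_1$ and $X_2$ be the fixed schemes of the idempotent maps $\nu(\cdot,x_0)$ and $\nu(x_0,\cdot)$. By the identities, $\nu\colon X_1\times X_2\to X$ is an isomorphism with inverse $x\mapsto(\nu(x,x_0),\nu(x_0,x))$. In these coordinates $\nu((x_1,x_2),(x_1',x_2'))=(x_1,x_2')$. In the same way we obtain $Y=Y_1\times Y_2$.

Thus $\mu$ is also the operation attached to the decomposition $P=(X_1\times Y_1)\times(X_2\times Y_2)$. The operation determines the two projections: they are the maps $\mu(\cdot,u_0)$ and $\mu(u_0,\cdot)$ onto their images. This gives the asserted identifications.

Finally, the boundary of $P$ is a sum of pull-backs from $Z$ and $W$. Restricting it to $X\times y$ for general $y$ shows that the boundary of $X$ is a sum of pull-backs from $X_1$ and $X_2$. The same argument applies to $Y$.
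\end{proof}

\begin{thm}\label{thm:ufd}
Every stable pair is a product of indecomposable stable pairs. If $P=\prod_{i=1}^kX_i=\prod_{j=1}^lZ_j$ are two such decompositions, then $k=l$ and, after renumbering, there are isomorphisms of pairs $X_i\simeq Z_i$ compatible with the projections from $P$.
\end{thm}

\begin{proof}
Existence follows by induction on the dimension. For uniqueness fix $j$, and let $\mu$ be the operation attached to $P=Z_j\times\prod_{j'\ne j}Z_{j'}$. By the proof of Lemma~\ref{lem:refine}, $\mu$ descends to an operation $\nu_i$ on each $X_i$, and $\nu_i$ comes from a decomposition of the pair $X_i$. Since $X_i$ is indecomposable, $\nu_i$ is the first or the second projection $X_i\times X_i\to X_i$.

Let $I$ be the set of indices for which it is the first. Then $P\to Z_j$ is the projection to $\prod_{i\in I}X_i$. The boundaries agree, by restriction to a general slice. Since $Z_j$ is indecomposable, $I$ has exactly one element. So every projection of the second decomposition occurs in the first, and by symmetry the converse holds too.
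\end{proof}

For $k=2$ the following is \cite[Thm.~1.2]{BHPS13} without its smoothness hypothesis. Here $N=1$.

\begin{cor}\label{cor:torsor}
Let $X_1,\dots,X_k$ be indecomposable stable varieties and $X=\prod X_i$. Let $G$ be the group of permutations $\sigma$ with $\cM(X_{\sigma(i)})=\cM(X_i)$ for all $i$. Then the product map $\prod\cM(X_i)\to\cM(X)$ is a $G$-torsor. Equivalently,
\[
\cM(X)\simeq\Big[\,\prod\cM(X_i)\Big/G\,\Big].
\]
\end{cor}

\begin{proof}
The map is finite \'etale by \cite[Thm.~1.1]{BHPS13} or by Theorem~\ref{thm:product}, and $G$ acts on its source over $\cM(X)$. Since $\cM(X)$ is connected, it is enough to show that $G$ acts simply transitively on the fiber over $X$.

A point of this fiber is an isomorphism class of ordered decompositions $X\simeq\prod_{i=1}^kX_i'$ with $X_i'\in\cM(X_i)$. All $X_i'$ have positive dimension, and $X$ has exactly $k$ indecomposable factors. So each $X_i'$ is indecomposable. By Theorem~\ref{thm:ufd}, the decomposition is obtained from the given one by a unique permutation. The condition $X_i'\in\cM(X_i)$ says that this permutation lies in $G$.
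\end{proof}

\end{document}
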